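\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\les}{\lesssim}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of the high-order expansion for NLKG]
{A short proof of the high-order asymptotic expansion for the cubic Klein-Gordon
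equation in the non-relativistic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Wang and Zheng proved that, in the non-relativistic limit, the solution of the
defocusing cubic Klein-Gordon equation on $\R^2$ or $\R^3$ differs from a two-term
modulated expansion by at most $C\big(\ve^4+(\ve^2t)^{\al/4}\big)$ in $L^2$, for all
$t\ge0$ and all $H^\al$ data, $4\le\al\le8$.

We give a short proof of this theorem. We add one corrector to the expansion, cut
the result off at a single frequency, and apply a stability lemma. The linear part of
the residual is bounded by counting derivatives. All values of $\al$ are treated at
once, the data are not regularized, and no earlier result on the non-relativistic
limit is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $d=2,3$. We study the Cauchy problem for the defocusing cubic Klein-Gordon
equation (NLKG)
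\begin{equation}\label{eq:u}
\left\{\begin{aligned}
&Lu+u^3=0,\qquad L:=\ve^2\p_{tt}-\De+\ve^{-2},\\
&u(0)=u_0,\qquad \p_tu(0)=\ve^{-2}u_1,
\end{aligned}\right.
\end{equation}
for a real-valued function $u=u^\ve$ on $\R\times\R^d$. The parameter $\ve>0$ plays
the role of the inverse speed of light. For fixed $\ve$ the Cauchy theory is
classical (see e.g.\ \cite{GVkg}): data in $H^2\times H^1$ give a unique solution
$u\in C(\R;H^2)\cap C^1(\R;H^1)$, and the energy
\begin{equation}\label{energy}
\int_{\R^d}\Big(\ve^2|\p_tu|^2+|\na u|^2+\ve^{-2}u^2+\frac12u^4\Big)\,dx
\end{equation}
is constant in time. As $\ve\to0$ the solution oscillates with the phase
$\theta:=t/\ve^2$, and its envelope follows a nonlinear Schr\"odinger equation (NLS).

\subsection{Modulated expansion with Schr\"odinger profiles}
The expansion we consider was formulated by Shen, Wang and Zheng \cite{SWZ}. Below,
$c.c.$ stands for the complex conjugate of the preceding terms.

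\begin{definition}[Asymptotic expansion]\label{def:main}
The profile $v$ is the solution of
\begin{equation}\label{eq:v}
2i\p_tv-\De v+3|v|^2v=0,\qquad v(0)=v_0:=\tfrac12(u_0-iu_1),
\end{equation}
and the profile $w$ is the solution of the linear problem
\begin{equation}\label{eq:w}
\left\{\begin{aligned}
&2i\p_tw-\De w+\p_{tt}v+3\big(\tfrac18|v|^4v+v^2\bar w+2|v|^2w\big)=0,\\
&w(0)=w_0:=\tfrac14\De(v_0-\bar v_0)-\tfrac14v_0^3+\tfrac18\bar v_0^3
-\tfrac34|v_0|^2(v_0-\bar v_0).
\end{aligned}\right.
\end{equation}
The two terms of the expansion are
\[
\Phi_1:=e^{i\theta}v+c.c.,\qquad
\Phi_2:=\tfrac18e^{3i\theta}v^3+e^{i\theta}w+c.c.
\]
\end{definition}

We begin with what is known at first order. Convergence to NLS in the energy space,
on bounded time intervals, was established by Machihara, Nakanishi and Ozawa
\cite{MNO} and by Masmoudi and Nakanishi \cite{MN}. For smooth data in three
dimensions, Bao, Lu and Zhang \cite{BLZ} obtained the rate $(1+t)\ve^2$ on long time
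intervals. Lei and Wu \cite{LW} proved that
\[
\norm{u(t)-\Phi_1(t)}_{L^2}\les\ve^2+(\ve^2t)^{\al/4}\qquad\text{for all }t\ge0
\]
when $d=2,3$ and the data lie in $H^\al$, $2\le\al\le4$. If $v$ is replaced by a
Schr\"odinger-wave profile, the error is $O(\ve^2)$ uniformly in time. This is due to
Lei and Wu \cite{LW} for $d=2$ and to Li, Li and Yang \cite{LLY} for $d=3$.

Higher-order expansions first arose in numerical analysis \cite{FS,SZ}. For smooth,
localized data in two dimensions, Lu and Huang \cite{LH} justified expansions of
every order on long time intervals. An estimate for the expansion of
Definition~\ref{def:main} that holds for all times, and for data that merely lie in a
Sobolev space, is the main result of \cite{SWZ}.

\subsection{Main theorem}
Our purpose is to give a simpler proof of that result, \cite[Theorem 1.2]{SWZ}.

\begin{thm}[Convergence rate]\label{thm:main}
Let $d=2,3$ and $\al\in[4,8]$, and let $u_0,u_1\in H^\al(\R^d)$ be real-valued. Then,
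for every $\ve>0$ and $t\ge0$,
\[
\norm{u(t)-\Phi_1(t)-\ve^2\Phi_2(t)}_{L^2}\le C\big(\ve^4+(\ve^2t)^{\al/4}\big).
\]
The constant $C$ depends only on $d$, $\al$ and an upper bound for
$\norm{u_0}_{H^\al}+\norm{u_1}_{H^\al}$.
\end{thm}

\begin{remark}
The paper \cite{SWZ} also constructs examples that bound the error from below. They
form a separate theorem there, which we do not revisit.
\end{remark}

The proof in \cite{SWZ}, which is the only one we know of, has two stages. For $H^8$
data, the forcing in the equation for the error is estimated term by term in
Strichartz norms. Its oscillating part is split in frequency and integrated by
parts, and the nonlinear terms are controlled through a first-order error bound
from \cite{LW}. For rougher data, $v_0$ is truncated, both profile equations are
solved again, the old and new profiles are compared, and the truncation frequency is
optimized in nine cases.

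We keep the data and the profiles as they are. On the time interval $[0,T]$ we
compare $u$ with the single function
\[
U=P_{\le N}\big(\Phi_1+\ve^2\Phi_2+\ve^4\Phi_3\big),\qquad N=(\ve^2T)^{-1/4},
\]
where $\Phi_3$ is an explicit corrector. Three observations keep the argument short.

\begin{enumerate}
\item The cut-off commutes with $L$. The error it creates is therefore only a
high-frequency tail of functions already known to be bounded. No difference
estimate for the profiles is needed.

\item Once $\Phi_3$ has removed the third and fifth harmonics of order $\ve^2$, what
is left of the linear residual can be estimated at each fixed time and then
integrated trivially. This loses a factor $T$ on some terms, but the term
$\p_{tt}w$ costs that much anyway. The fixed-time estimate is a count of
derivatives, based on the rule
$H^{\al-j}\cdot H^{\al-k}\subset H^{\al-j-k}$.

\item The gradient of the exact solution solves a linear equation with potential
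$3u^2$. So the nonlinear bootstrap closes with estimates of the residual at the
level of $L^2$ alone, also for $d=3$, and no first-order error bound is needed.
\end{enumerate}

Several of the tools have a history. The scale $(\ve^2T)^{-1/4}$, the use of
Strichartz estimates together with NLS scattering, and the use of the energy for
very long times come from \cite{LW,SWZ}. Removing non-resonant harmonics by a
corrector is a classical device \cite{KSM}; for the present equation it appears in
\cite{BLZ,LH}, and together with a Strichartz stability lemma in \cite{LLY}. Fourier
cut-offs of approximate solutions are common in the theory of modulation equations
\cite{Dull,SU}. Our contribution is the way these are combined. Besides the Cauchy
theory and textbook facts on Sobolev spaces, we quote only
Lemmas~\ref{lem:leibniz}--\ref{lem:scattering} below, versions of which are also
inputs in \cite{SWZ}.

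\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and collects the basic inequalities.
Section~\ref{sec:expansion} contains the stability lemma and the construction of
$\Phi_3$. In Section~\ref{sec:key} we estimate the profiles and the remainders.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:limit}.

\section{Preliminary}\label{sec:prelim}

\subsection{Notations}
The numbers $d$ and $\al$ and the data $u_0,u_1$ are as in Theorem~\ref{thm:main}.
Constants implicit in $\les$ may depend on the same quantities as the constant $C$
there, but never on $\ve$, $t$, $T$ or $N$. We write
$\jb{\xi}=(1+|\xi|^2)^{1/2}$ and $\norm{f}_{H^{s,r}}=\norm{\jb{\na}^sf}_{L^r}$.

Define exponents $(p,\ell,q)=(4,2,4)$ if $d=2$ and
$(p,\ell,q)=(\frac{10}3,\frac52,10)$ if $d=3$. Then
\begin{equation}\label{exponents}
p=\frac{2(d+2)}d,\qquad 2\ell=d+2,\qquad
\frac1{p'}=\frac1p+\frac1\ell,\qquad \frac1\ell=\frac1p+\frac1q .
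\end{equation}
For solutions, forcing terms and potentials we use, respectively, the spaces
\[
X^s=L^\infty_tH^s\cap L^p_tH^{s,p},\qquad
Y^s=L^{p'}_tH^{s,p'},\qquad Z^s=L^\ell_tH^{s,\ell}.
\]
The time interval is $[0,T]$ unless another one is displayed.

For $N\ge1$, let $P=P_{\le N}$ be the Fourier multiplier with symbol $\chi(\xi/N)$.
Here $\chi$ is a fixed real, radial, smooth function, equal to $1$ for $|\xi|\le1$
and to $0$ for $|\xi|\ge2$. For $s\ge0$, $\sigma\in\R$ and $1<r<\infty$, Bernstein's
inequalities read
\begin{equation}\label{bernstein}
\norm{Pf}_{H^{\sigma+s,r}}\les N^s\norm{f}_{H^{\sigma,r}},\qquad
\norm{(1-P)f}_{L^r}\les N^{-s}\norm{f}_{H^{s,r}}.
\end{equation}

\subsection{Basic lemmas}
The first three lemmas are quoted from the literature.

\begin{lem}[Fractional Leibniz rule \cite{KP,GO}]\label{lem:leibniz}
Let $s\ge0$, $1<r,r_1,r_4<\infty$ and $1<r_2,r_3\le\infty$, with
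$\frac1r=\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}$. Then
\[
\norm{fg}_{H^{s,r}}\les\norm{f}_{H^{s,r_1}}\norm{g}_{L^{r_2}}
+\norm{f}_{L^{r_3}}\norm{g}_{H^{s,r_4}}.
\]
\end{lem}

\begin{lem}[Strichartz estimates \cite{Str,KT,MNO}]\label{lem:strichartz}
If $(2i\p_t-\De)z=F_1+F_2$ on $[0,T]$ and $s\ge0$, then
\begin{equation}\label{str:S}
\norm{z}_{X^s}\les\norm{z(0)}_{H^s}+\norm{F_1}_{L^1_tH^s}+\norm{F_2}_{Y^s}.
\end{equation}
If $Lz=F_1+F_2$ on $[0,T]$, then
\begin{equation}\label{str:KG}
\norm{z}_{X^0}\les\norm{z}_{\rm in}+\norm{F_1}_{L^1_tL^2}+\norm{F_2}_{Y^0},
\end{equation}
where
$\norm{z}_{\rm in}:=\norm{z(0)}_{L^2}+\ve\norm{\na z(0)}_{L^2}
+\ve^2\norm{\p_tz(0)}_{L^2}$.
\end{lem}

For $\ve=1$, \eqref{str:KG} is the classical Klein-Gordon estimate, which even holds
for data in $H^{1/2}\times H^{-1/2}$. Applying it to $z(\ve^2t,\ve x)$ gives the
general case, because every term scales by the same factor $\ve^{-d/2}$.

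\begin{lem}[Space-time bound for cubic NLS]\label{lem:scattering}
For $v_0\in H^1(\R^d)$, the solution of \eqref{eq:v} is global and satisfies
$\norm{v}_{L^{d+2}(\R\times\R^d)}\le C(\norm{v_0}_{H^1})$.
\end{lem}

For $d=2$ this is a theorem of Dodson \cite{Dod}. For $d=3$ see \cite{GVnls,CKSTT} and
\cite[Section 3.6]{Tao}. The remaining two lemmas are standard, and we include their
proofs.

\begin{lem}[Products]\label{lem:products}
We have
\begin{align}
\norm{fg}_{Z^0}&\les\norm{f}_{X^0}\norm{g}_{X^1},\label{prod:low}\\
\norm{fg}_{Z^\al}+\norm{fg}_{X^\al}&\les\norm{f}_{X^\al}\norm{g}_{X^\al},
\label{prod:high}\\
\norm{Vf}_{H^{s,p'}}&\les\norm{V}_{H^{s,\ell}}\norm{f}_{H^{s,p}},
\qquad 0\le s\le\al,\label{prod:potential}\\
\norm{fg}_{H^{\al-j-k}}&\les\norm{f}_{H^{\al-j}}\norm{g}_{H^{\al-k}},
\qquad j,k\ge0,\quad j+k\le2\al.\label{prod:graded}
\end{align}
By \eqref{prod:potential} and H\"older's inequality in time,
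$\norm{Vf}_{Y^s}\les\norm{V}_{Z^s}\norm{f}_{X^s}$.
\end{lem}

\begin{proof}
We have $X^1\subset L^q_{t,x}$. This is trivial for $d=2$. For $d=3$, interpolation
and Sobolev embedding give $X^1\subset L^{10}_tH^{1,30/13}\subset L^{10}_{t,x}$. Also
$X^\al\subset L^\infty_{t,x}$. With these embeddings and \eqref{exponents}, the first
three estimates follow from H\"older's inequality and Lemma~\ref{lem:leibniz}.

For \eqref{prod:graded}, put $(k_1,k_2,k_3)=(j,k,2\al-j-k)$. By duality and
Plancherel's theorem it suffices to show that
\[
\int_{\xi_1+\xi_2+\xi_3=0}\ \prod_{n=1}^3\jb{\xi_n}^{k_n-\al}|h_n(\xi_n)|
\les\prod_{n=1}^3\norm{h_n}_{L^2}.
\]
The $k_n$ are nonnegative with sum $2\al$, and the two largest of the $\jb{\xi_n}$ are
comparable. Hence $\prod_n\jb{\xi_n}^{k_n-\al}\les\sum_n\jb{\xi_n}^{-\al}$. Since
$\jb{\xi}^{-\al}\in L^2(\R^d)$, the Cauchy-Schwarz inequality, used twice, gives the
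claim.
\end{proof}

\begin{lem}[Gronwall inequality]\label{lem:gronwall}
Let $f\in X^s$ and $\norm{b}_{L^\ell(0,T)}\le B$. Suppose that
\[
\norm{f}_{X^s([0,\tau])}\le A+\big\|\,b(t)\norm{f(t)}_{H^{s,p}}\big\|_{L^{p'}(0,\tau)}
\qquad\text{for all }\tau\in(0,T].
\]
Then $\norm{f}_{X^s}\le C(B)A$.
\end{lem}

\begin{proof}
Divide $[0,T]$ into at most $1+(2B)^\ell$ consecutive intervals $[t_{n-1},t_n]$ on
which $b$ has $L^\ell$ norm at most $\frac12$. Put $x_0=0$ and
$x_n=\norm{f}_{X^s([0,t_n])}$. H\"older's inequality gives
$x_n\le A+Bx_{n-1}+\frac12x_n$, and the claim follows by induction.
\end{proof}

\section{The high-order asymptotic expansion}\label{sec:expansion}

\subsection{A small residual implies a small error}

\begin{lem}[Stability]\label{lem:stability}
For each $K\ge1$ there are $\eta_0,C_0>0$, depending only on $K$, $d$ and a bound for
$\norm{u_0}_{H^2}+\norm{u_1}_{H^1}$, with the following property. Let $0<\ve\le1$, and
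let $U\in C^2([0,T];H^2)$ be real-valued with $\norm{U}_{X^1}\le K$ and
$LU+U^3=F_1+F_2$. If
\[
\eta:=\norm{u-U}_{\rm in}+\norm{F_1}_{L^1_tL^2}+\norm{F_2}_{Y^0}\le\eta_0,
\]
then $\norm{u-U}_{X^0}\le C_0\eta$.
\end{lem}

\begin{proof}
In this proof constants may depend on $K$, and we assume $\eta\le1$. The functions
$r=u-U$ and $\na u$ belong to $C([0,T];H^1)\subset X^0$ and satisfy
\[
Lr=-(u^2+uU+U^2)\,r-F_1-F_2,\qquad L\na u=-3u^2\,\na u .
\]
Moreover $\norm{\na u}_{\rm in}\les\norm{u_0}_{H^2}+\norm{u_1}_{H^1}$.

Suppose that $\norm{r^2}_{Z^0([0,\tau])}\le1$ for some $\tau\le T$. Both potentials
above are bounded pointwise by a multiple of $U^2+r^2$, so by \eqref{prod:low} they
are bounded in $Z^0([0,\tau])$. Then \eqref{str:KG}, \eqref{prod:potential} with $s=0$,
and Lemma~\ref{lem:gronwall} give
\begin{equation}\label{stab}
\norm{r}_{X^0([0,\tau])}\les\eta,\qquad \norm{\na u}_{X^0([0,\tau])}\les1 .
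\end{equation}
Since $\norm{U}_{X^1}\le K$, it follows that $\norm{r}_{X^1([0,\tau])}\les1$. Using
\eqref{prod:low} again,
\[
\norm{r^2}_{Z^0([0,\tau])}\les\norm{r}_{X^0([0,\tau])}\norm{r}_{X^1([0,\tau])}
\les\eta .
\]
For $\eta_0$ small, the left side is thus at most $\frac12$. It depends continuously on
$\tau$ and vanishes at $\tau=0$. Hence our assumption holds for $\tau=T$, and so does
\eqref{stab}.
\end{proof}

\subsection{The corrected expansion}
Put $\Lambda_m:=\ve^2\p_{tt}+2im\p_t-\De$, so that
\begin{equation}\label{harmonic}
L(e^{im\theta}g)=e^{im\theta}\big(\ve^{-2}(1-m^2)g+\Lambda_mg\big).
\end{equation}
We define the corrector by $\Phi_3:=e^{3i\theta}g_3+e^{5i\theta}g_5+c.c.$, where
\begin{equation}\label{def:g}
8g_3:=\tfrac18(6i\p_t-\De)(v^3)+3v^2w+\tfrac34|v|^2v^3,\qquad 24g_5:=\tfrac38v^5 .
\end{equation}
Finally, let
\[
\Psi:=\Phi_1+\ve^2\Phi_2+\ve^4\Phi_3,\qquad Q:=\Phi_1^3+3\ve^2\Phi_1^2\Phi_2 .
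\]
The next lemma is purely algebraic. Section~\ref{sec:key}, which does not rely on
it, shows that all its terms are continuous in time with values in $H^{\al-8}$.

\begin{lem}\label{lem:identity}
We have
\[
L\Psi+Q=\ve^4R,\qquad \Psi(0)=u_0+\ve^4\Phi_3(0),\qquad
\ve^2\p_t\Psi(0)=u_1+\ve^4S(0),
\]
where
\begin{align*}
R&:=e^{i\theta}\p_{tt}w+\tfrac18e^{3i\theta}\p_{tt}(v^3)
+\sum_{m=3,5}e^{im\theta}\Lambda_mg_m+c.c.,\\
S&:=e^{i\theta}\p_tw+\tfrac18e^{3i\theta}\p_t(v^3)
+\sum_{m=3,5}e^{im\theta}(im+\ve^2\p_t)g_m+c.c.
\end{align*}
\end{lem}

\begin{proof}
Multiplying out, we find $\Phi_1^3=3e^{i\theta}|v|^2v+e^{3i\theta}v^3+c.c.$ and
\[
\Phi_1^2\Phi_2=e^{i\theta}\big(\tfrac18|v|^4v+v^2\bar w+2|v|^2w\big)
+e^{3i\theta}\big(v^2w+\tfrac14|v|^2v^3\big)+\tfrac18e^{5i\theta}v^5+c.c.
\]
Now expand $L\Psi+Q$ using \eqref{harmonic}. In the coefficient of $e^{i\theta}$, the
terms of order $1$ and $\ve^2$ cancel by \eqref{eq:v} and \eqref{eq:w}. In the
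coefficient of $e^{3i\theta}$, the terms of order $1$ are $-v^3+v^3$. In the
coefficients of $e^{3i\theta}$ and $e^{5i\theta}$, the terms of order $\ve^2$ cancel by
\eqref{def:g}. What remains is $\ve^4R$.

At $t=0$ we have $2\re v_0=u_0$ and $2\re(iv_0)=u_1$. Therefore
\begin{align*}
\Psi(0)&=u_0+2\ve^2\re\big(w_0+\tfrac18v_0^3\big)+\ve^4\Phi_3(0),\\
\ve^2\p_t\Psi(0)&=u_1+2\ve^2\big[\re\p_tv(0)-\im\big(w_0+\tfrac38v_0^3\big)\big]
+\ve^4S(0).
\end{align*}
The terms of order $\ve^2$ vanish, because \eqref{eq:w} and \eqref{eq:v} give
\[
\re w_0=-\tfrac18\re(v_0^3),\qquad
\im\big(w_0+\tfrac38v_0^3\big)=\tfrac12\im\big(\De v_0-3|v_0|^2v_0\big)=\re\p_tv(0).
\qedhere
\]
\end{proof}

\section{The key estimates}\label{sec:key}

Let $T>0$ be arbitrary. To count derivatives we use two classes of functions. We write
\begin{align*}
f\in\cA_k\quad&\text{if } f\in C([0,T];H^{\al-k})\text{ and }
\norm{f}_{L^\infty_tH^{\al-k}}\les1,\\
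f\in\cB_k\quad&\text{if } f=f_1+Tf_2\text{ with }f_1\in\cA_k,\ f_2\in\cA_{k+2}.
\end{align*}
These classes increase with $k$, and $\cA_k\subset\cB_k$. They are preserved by sums,
by complex conjugation and by multiplication by $e^{im\theta}$. The operator $\De$
raises the index by $2$. Since $2\al\ge8$, \eqref{prod:graded} gives
\begin{equation}\label{rule}
\cA_j\cdot\cA_k\subset\cA_{j+k},\qquad \cA_j\cdot\cB_k\subset\cB_{j+k}
\qquad(j,k\ge0,\ j+k\le6).
\end{equation}
Products involving a negative Sobolev index are defined by \eqref{prod:graded} and
density. They obey the Leibniz rule for $\p_t$, as one sees by applying
\eqref{prod:graded} to difference quotients.

\subsection{Estimates on $v$ and $w$}

\begin{lem}\label{lem:profiles}
We can write $w=w^{(1)}+Tw^{(2)}$ on $[0,T]$, with
\begin{equation}\label{profiles:X}
\norm{v}_{X^\al}+\norm{w^{(1)}}_{X^{\al-2}}+\norm{w^{(2)}}_{X^{\al-4}}\les1 .
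\end{equation}
Moreover,
\begin{equation}\label{profiles:A}
\p_t^jv\in\cA_{2j}\quad(0\le j\le3),\qquad
\p_t^jw\in\cB_{2j+2}\quad(0\le j\le2).
\end{equation}
\end{lem}

\begin{proof}
\emph{The profile $v$.} As $H^\al$ is an algebra, $v$ stays in $H^\al$ for a positive
time, and can be continued as long as its $H^\al$ norm is bounded. By \eqref{str:S}
it lies in $X^\al$ on compact subintervals of this lifespan. Two applications of
Lemma~\ref{lem:leibniz} give
\[
\norm{|v|^2v}_{H^{\al,p'}}\les\norm{v}_{L^{d+2}}^2\norm{v}_{H^{\al,p}},
\]
and $\norm{v(t)}_{L^{d+2}}^2$ is bounded in $L^\ell(\R)$ by Lemma~\ref{lem:scattering}.
So \eqref{str:S} and Lemma~\ref{lem:gronwall} show that $\norm{v}_{X^\al}\les1$ on each
such subinterval, and hence for every $T$. In particular $v\in\cA_0$. For $j=0,1,2$ in
turn, \eqref{eq:v} and \eqref{rule} give
\[
2i\p_t^{j+1}v=\De\p_t^jv-3\p_t^j(|v|^2v)\in\cA_{2j+2}.
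\]

\emph{The profile $w$.} Let $\cL z:=2i\p_tz-\De z+3v^2\bar z+6|v|^2z$, and let
$0\le s\le\al$. By \eqref{prod:graded}, multiplication by $v^2$ or $|v|^2$ is bounded
on $H^s$. Thus, given $z(0)\in H^s$ and $F\in C([0,T];H^s)$, Picard iteration yields a
unique solution $z\in C([0,T];H^s)$ of $\cL z=F$, and $z\in X^s$ by \eqref{str:S}. By
\eqref{prod:high}, $v^2$ and $|v|^2$ are bounded in $Z^\al\subset Z^s$. Hence
\eqref{str:S}, \eqref{prod:potential} and Lemma~\ref{lem:gronwall} give
\begin{equation}\label{linearized}
\norm{z}_{X^s}\les\norm{z(0)}_{H^s}+\norm{F}_{L^1_tH^s}.
\end{equation}
Equation \eqref{eq:w} reads $\cL w=G$, where $G:=-\p_{tt}v-\frac38|v|^4v\in\cA_4$. Also
$\norm{w_0}_{H^{\al-2}}\les1$. Define $w^{(1)}$ and $w^{(2)}$ by
\[
\cL w^{(1)}=0,\quad w^{(1)}(0)=w_0;\qquad \cL w^{(2)}=T^{-1}G,\quad w^{(2)}(0)=0 .
\]
Then \eqref{linearized} with $s=\al-2$ and $s=\al-4$ completes the proof of
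\eqref{profiles:X}. In particular $w\in\cB_2$. For $j=0,1$ in turn, we have
$\p_t^jG\in\cA_{2j+4}$, and so by \eqref{rule}
\[
2i\p_t^{j+1}w=\De\p_t^jw+\p_t^jG-\p_t^j\big(3v^2\bar w+6|v|^2w\big)\in\cB_{2j+4}.
\qedhere
\]
\end{proof}

\subsection{Estimates on the remainders}

\begin{lem}\label{lem:remainders}
For $0<\ve\le1$ we have
\[
\Phi_3,\,S\in\cB_4,\qquad R\in\cB_6,\qquad
\norm{\Phi_2}_{X^0}+\norm{\Phi_3}_{X^0}\les1+T .
\]
\end{lem}

\begin{proof}
By \eqref{profiles:A} and \eqref{rule}, $\p_t^j(v^3)\in\cA_{2j}$ for $j\le3$. In the same
way, \eqref{def:g} shows that $\p_t^jg_m\in\cB_{2j+2}$ for $j\le2$ and $m=3,5$. Thus
$w$, $v^3$, $g_3$ and $g_5$ all lie in $\cB_2$, their first time derivatives lie in
$\cB_4$, and their second time derivatives and Laplacians lie in $\cB_6$. This proves
the first two claims.

Since $\norm{v}_{L^\infty_{t,x}}\les1$, \eqref{eq:v} and \eqref{def:g} give the
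pointwise bound
\[
|\Phi_2|+|\Phi_3|\les|v|+|\De v|+|\De(v^3)|+|w| .
\]
The last claim now follows from \eqref{profiles:X} and \eqref{prod:high}.
\end{proof}

\section{Non-relativistic limit}\label{sec:limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\ve>0$ and $t\ge0$, and put $\mu:=\ve^4+(\ve^2t)^{\al/4}$.

\smallskip
\emph{Step 1. Choice of the scale.}
Conservation of the energy \eqref{energy} gives $\norm{u(t)}_{L^2}\les1+\ve$, and
\eqref{profiles:X} gives $\norm{w(t)}_{L^2}\les1+t$. Hence
\[
\norm{u(t)-\Phi_1(t)-\ve^2\Phi_2(t)}_{L^2}\les1+\ve^2+\ve^2t\les1+\mu .
\]
We may therefore assume that $\mu\le\mu_0$, where the constant
$\mu_0\in(0,\frac12]$ will be chosen in Step 5. In particular $\ve<1$. Set
\[
T:=\max(t,\ve^2),\qquad N:=(\ve^2T)^{-1/4},\qquad \de:=\ve^4+N^{-\al}.
\]
Then $\de\le2\mu\le1$ and $1\le N\le\ve^{-1}$. Since $\al\le8$, we also have
\begin{equation}\label{sqrt}
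\ve^2(1+T)=\ve^2+N^{-4}\le2\de^{1/2},\qquad \ve^4(1+T)\le2\de .
\end{equation}
We shall apply Lemma~\ref{lem:stability} to $U:=P\Psi$, where $P=P_{\le N}$. This
function is real-valued, and it belongs to $C^2([0,T];H^2)$ because
$\Psi\in C^2([0,T];H^{\al-8})$.

\smallskip
\emph{Step 2. Low frequencies.}
Let $j\in\{0,1,2\}$ and $f\in\cA_{4+2j}$. As $4\le\al\le8$, the number
$j(8-\al)/2$ is nonnegative and at least $4+2j-\al$. So by \eqref{bernstein},
\[
\ve^4T^j\norm{Pf}_{L^\infty_tL^2}\les\ve^4T^jN^{j(8-\al)/2}
=(\ve^4)^{1-j/2}(N^{-\al})^{j/2}\le\de .
\]
We use this with $j=0,1$ for $\Phi_3,S\in\cB_4$, and with $j=1,2$ for $R\in\cB_6$. Since
$\norm{PR}_{L^1_tL^2}\le T\norm{PR}_{L^\infty_tL^2}$, the result is
\begin{equation}\label{low}
\ve^4\big(\norm{P\Phi_3(0)}_{L^2}+\norm{PS(0)}_{L^2}+\norm{PR}_{L^1_tL^2}\big)\les\de .
\end{equation}

\smallskip
\emph{Step 3. High frequencies.}
Put $f_0:=\Phi_1$ and write $\ve^2\Phi_2=f_2+f_4$, where
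\[
f_2:=\ve^2\big(\tfrac18e^{3i\theta}v^3+e^{i\theta}w^{(1)}\big)+c.c.,\qquad
f_4:=\ve^2Te^{i\theta}w^{(2)}+c.c.
\]
Recall that $\ve^2\le N^{-2}$ and $\ve^2T=N^{-4}$. By \eqref{profiles:X} and
Lemma~\ref{lem:products}, we have $\norm{\Phi_1^2}_{Z^\al}\les1$ and
\[
\norm{f_k}_{X^{\al-k}}+\norm{\Phi_1^2f_k}_{Y^{\al-k}}\les N^{-k},\qquad k=0,2,4 .
\]
Since $Q=\Phi_1^2(f_0+3f_2+3f_4)$, \eqref{bernstein} with $s=\al-k$ gives
\begin{equation}\label{high}
\norm{(1-P)(\Phi_1+\ve^2\Phi_2)}_{X^0}+\norm{(1-P)Q}_{Y^0}\les N^{-\al}\le\de .
\end{equation}

\smallskip
\emph{Step 4. The residual.}
Define
\[
D_2:=U-\Phi_1-\ve^2\Phi_2=\ve^4P\Phi_3-(1-P)(\Phi_1+\ve^2\Phi_2),\qquad
D_1:=U-\Phi_1=D_2+\ve^2\Phi_2 .
\]
By Lemma~\ref{lem:remainders}, \eqref{sqrt} and \eqref{high},
\begin{equation}\label{D}
\norm{D_2}_{X^0}\les\de,\qquad \norm{D_1}_{X^0}\les\de^{1/2}.
\end{equation}
By \eqref{bernstein}, \eqref{profiles:X} and Lemma~\ref{lem:remainders},
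\begin{equation}\label{U}
\norm{U}_{X^1}\les\norm{\Phi_1}_{X^1}+N\norm{\ve^2\Phi_2+\ve^4\Phi_3}_{X^0}
\les1+N(\ve^2+N^{-4})\les1 .
\end{equation}
Lemma~\ref{lem:identity} gives $LU=\ve^4PR-PQ$. Expanding the cube gives
\[
U^3=(\Phi_1+D_1)^3=Q+3\Phi_1^2D_2+(2\Phi_1+U)D_1^2 .
\]
Hence $LU+U^3=F_1+F_2$ with
\[
F_1:=\ve^4PR,\qquad F_2:=(1-P)Q+3\Phi_1^2D_2+(2\Phi_1+U)D_1^2 .
\]
We have $\norm{F_1}_{L^1_tL^2}\les\de$ by \eqref{low}. By Lemma~\ref{lem:products} and
\eqref{high}--\eqref{U},
\[
\norm{F_2}_{Y^0}\les\de+\norm{\Phi_1^2}_{Z^0}\norm{D_2}_{X^0}
+\norm{2\Phi_1+U}_{X^1}\norm{D_1}_{X^0}^2\les\de .
\]

\smallskip
\emph{Step 5. Conclusion.}
By Lemma~\ref{lem:identity}, the initial error is
\[
(u-U)(0)=(1-P)u_0-\ve^4P\Phi_3(0),\qquad
\ve^2\p_t(u-U)(0)=(1-P)u_1-\ve^4PS(0).
\]
Both functions are $O(\de)$ in $L^2$, by \eqref{bernstein} and \eqref{low}. As
$\ve N\le1$, we also have
\[
\ve\norm{\na(u-U)(0)}_{L^2}\les\ve N^{1-\al}+\ve N\cdot\ve^4\norm{P\Phi_3(0)}_{L^2}
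\les\de .
\]
Thus the quantity $\eta$ in Lemma~\ref{lem:stability} satisfies $\eta\les\de\le2\mu_0$.
Neither this implicit constant nor the one in \eqref{U} depends on $\mu_0$, so we can
fix $\mu_0$ small enough for the lemma to apply. Together with \eqref{D}, it gives
\[
\norm{u(t)-\Phi_1(t)-\ve^2\Phi_2(t)}_{L^2}\le\norm{u-U}_{X^0}+\norm{D_2}_{X^0}
\les\de\le2\mu . \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLZ} W.~Bao, Y.~Lu and Z.~Zhang,
\emph{Convergence rates in the nonrelativistic limit of the cubic Klein-Gordon
equation}, arXiv:2304.06920.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao,
\emph{Global existence and scattering for rough solutions of a nonlinear
Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004),
987--1014.

\bibitem{Dod} B.~Dodson,
\emph{Global well-posedness and scattering for the defocusing, $L^2$-critical,
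nonlinear Schr\"odinger equation when $d=2$}, Duke Math. J. \textbf{165} (2016),
3435--3516.

\bibitem{Dull} W.-P.~D\"ull,
\emph{Justification of the nonlinear Schr\"odinger approximation for a quasilinear
Klein-Gordon equation}, arXiv:1602.08016.

\bibitem{FS} E.~Faou and K.~Schratz,
\emph{Asymptotic preserving schemes for the Klein-Gordon equation in the
non-relativistic limit regime}, Numer. Math. \textbf{126} (2014), 441--469.

\bibitem{GVkg} J.~Ginibre and G.~Velo,
\emph{The global Cauchy problem for the non linear Klein-Gordon equation},
Math. Z. \textbf{189} (1985), 487--505.

\bibitem{GVnls} J.~Ginibre and G.~Velo,
\emph{Scattering theory in the energy space for a class of nonlinear Schr\"odinger
equations}, J. Math. Pures Appl. \textbf{64} (1985), 363--401.

\bibitem{GO} L.~Grafakos and S.~Oh,
\emph{The Kato-Ponce inequality}, Comm. Partial Differential Equations \textbf{39}
(2014), 1128--1157.

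\bibitem{KP} T.~Kato and G.~Ponce,
\emph{Commutator estimates and the Euler and Navier-Stokes equations},
Comm. Pure Appl. Math. \textbf{41} (1988), 891--907.

\bibitem{KT} M.~Keel and T.~Tao,
\emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KSM} P.~Kirrmann, G.~Schneider and A.~Mielke,
\emph{The validity of modulation equations for extended systems with cubic
nonlinearities}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{122} (1992), 85--91.

\bibitem{LW} Z.~Lei and Y.~Wu,
\emph{Non-relativistic limit for the cubic nonlinear Klein-Gordon equations},
arXiv:2309.10235.

\bibitem{LLY} M.~Li, Y.~Li and M.~Yang,
\emph{The nonrelativistic limit of the 3D cubic Klein-Gordon equation via the
Schr\"odinger-wave approximation}, arXiv:2612.41776.

\bibitem{LH} Y.~Lu and F.~Huang,
\emph{Error estimates in the non-relativistic limit for the two-dimensional cubic
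Klein-Gordon equation}, arXiv:2509.08271.

\bibitem{MNO} S.~Machihara, K.~Nakanishi and T.~Ozawa,
\emph{Nonrelativistic limit in the energy space for nonlinear Klein-Gordon
equations}, Math. Ann. \textbf{322} (2002), 603--621.

\bibitem{MN} N.~Masmoudi and K.~Nakanishi,
\emph{From nonlinear Klein-Gordon equation to a system of coupled nonlinear
Schr\"odinger equations}, Math. Ann. \textbf{324} (2002), 359--389.

\bibitem{SU} G.~Schneider and H.~Uecker,
\emph{Nonlinear PDEs: A Dynamical Systems Approach}, Graduate Studies in
Mathematics 182, Amer. Math. Soc., 2017.

\bibitem{SZ} K.~Schratz and X.~Zhao,
\emph{On comparison of asymptotic expansion techniques for nonlinear Klein-Gordon
equation in the nonrelativistic limit regime}, Discrete Contin. Dyn. Syst. Ser. B
\textbf{25} (2020), 2841--2865.

\bibitem{SWZ} J.~Shen, Y.~Wang and H.~Zheng,
\emph{High-order asymptotic expansion for the nonlinear Klein-Gordon equation in
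the non-relativistic limit regime}, arXiv:2411.13132.

\bibitem{Str} R.~S.~Strichartz,
\emph{Restrictions of Fourier transforms to quadratic surfaces and decay of
solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{Tao} T.~Tao,
\emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional
Conference Series in Mathematics 106, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
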